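# Accuracy of the self-consistent theory of a Bose-Einstein condensate with impurities at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the Gaussian Balian-Vénéroni (BV) principle describes a trapped Bose-Einstein condensate (BEC)-impurity mixture with $N$ atoms and couplings of order $1/N$. With impurity fluctuations and host-impurity correlations retained, the time-dependent Hartree-Fock-Bogoliubov (TDHFB) state is proved to approximate the full many-body density operator in trace norm. This holds up to temperatures of order $T_c$, where the thermal cloud is macroscopic. For smooth interactions in a general three-dimensional trap the error is $O(\sqrt{T/N})$, and a solvable case shows that no Gaussian theory can improve this rate. For contact interactions in a harmonic trap, with an energy cutoff proportional to $T\sim T_c$, the error is $O(N^{-1/3}\sqrt{\ln N})$. Any theory that leaves host and impurity uncorrelated makes an error of order one.

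## I. Introduction

Impurities immersed in a BEC have become a standard testing ground for many-body theory [1]. At finite temperature, Boudjemâa [2] described them with the BV variational principle [3] and a Gaussian trial operator. He obtained conserving TDHFB equations for the condensate and its normal and anomalous densities, coupled to a Schrödinger equation for a nonfluctuating impurity. Fluctuations in both components were considered later [4,5]. For one species, the TDHFB equations are known to be well posed and conserving [6].

Conservation laws do not say how far the trial state is from the true one. At zero temperature this distance is controlled by norm approximations of the wave function [7]. Much less is known at finite temperature. Chen and Hott [8] expanded the one- and two-point functions when the thermal density is a fraction $1/N$ of the condensate density.

The closest work is that of Caporaletti, Deuchert and Schlein [9]. They considered a macroscopic cloud released from a trap growing as $r^s$, with $s\le 3/2$. They approximated the one-body density matrix, whose trace is $N$, within $O(N^{1/2}T_c^{3/4})$, and indicated how to reach $O(\sqrt{NT_c})$. The full density operator at $T\sim T_c$ has been approximated in equilibrium [10], and equilibrium time correlations have been derived in the classical-field limit [11]. To our knowledge, no approximation of the full state is known out of equilibrium at these temperatures, even for one species.

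The obstacle is that the interaction discarded by TDHFB is not small. Its size is $T^{3/2}N^{-1/2}$ in trap units. At $T_c$ this is of order one in a harmonic trap and of order $N^{1/2}$ in a box. We show that it only has to be small *compared with the temperature*. In a frame moving with the TDHFB solution, the exact dynamics becomes that of an equilibrium state under a drive, which we control by Araki's expansion of perturbed equilibrium states [12]. That expansion is the tool behind the isothermal adiabatic theorems [13]. As in Ref. [9], we use the Araki-Woods representation [14] and expand around the TDHFB solution.

Section II derives the TDHFB equations and a general bound on their error. Section III applies it to the BEC-impurity mixture. Section IV proves the lower bounds, and Sec. V concludes.

## II. Balian-Vénéroni variational principle and the error of the TDHFB equations

We set $\hbar=k_B=1$ and write $x=(\mathbf r,j)$, where $j=B,I$ labels host and impurity. Integrals over $x$ include the sum over $j$. The Hamiltonian is

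$$H=\int\psi^\dagger h\psi+\frac1{2N}\iint v(x,y)\,\psi^\dagger(x)\psi^\dagger(y)\psi(y)\psi(x),\tag{1}$$

with $v(x,y)=v_{jj'}(\mathbf r-\mathbf r')$ real and symmetric. The exact state is $\rho(t)=e^{-iHt}\rho(0)e^{iHt}$.

We first keep only the finitely many eigenmodes of $h$ with energy at most $E_c$, and call $P$ the projector on them. All states below then have rapidly decreasing matrix elements in the occupation basis, so no domain questions arise. The symbols $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ denote the operator, Hilbert-Schmidt and trace norms. For functions, $\|\cdot\|$ is the $L^2$ norm.

A Gaussian state $D$ is fixed by $\Phi=\langle\psi\rangle$ and by the normal and anomalous densities of $b=\psi-\Phi$:

$$\gamma(x,y)=\langle b^\dagger(y)b(x)\rangle,\qquad \alpha(x,y)=\langle b(x)b(y)\rangle,\qquad \Gamma=\begin{pmatrix}\gamma&\alpha\\ \bar\alpha&\bar\gamma\end{pmatrix}.$$

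We also write $G=\Gamma+\frac12$, $\mathbf b=(b,b^\dagger)$, $\boldsymbol\Phi=(\Phi,\bar\Phi)$ and $\sigma=\mathrm{diag}(1,-1)$.

Wick ordering with respect to $D$ gives $H=H_2+W$, where $H_2$ is at most quadratic and

$$W=\frac1N\iint v(x,y):\!\Big[\bar\Phi(x)b(x)+\Phi(x)b^\dagger(x)+\tfrac12b^\dagger(x)b(x)\Big]b^\dagger(y)b(y)\!:.\tag{2}$$

The BV principle requires $\mathrm{Tr}\,A(\dot D+i[H,D])=0$ for every $A$ of degree at most two. Since $\langle AW\rangle=\langle WA\rangle=0$ for such $A$, it reduces to $i\dot D=[H_2,D]$. Define

$$\Sigma[\Gamma]=N^{-1}P\Big(\int v(\cdot,y)\gamma(y,y)\,dy+v\circ\Gamma\Big)P,\qquad M=\Sigma\big[\Gamma+|\boldsymbol\Phi\rangle\langle\boldsymbol\Phi|\big],$$

where $(v\circ\Gamma)(x,y)=v(x,y)\Gamma(x,y)$. The TDHFB equations are

$$i\dot\Phi=P\big(h+N^{-1}v*|\Phi|^2\big)\Phi+(\Sigma[\Gamma]\boldsymbol\Phi)_1,\tag{3}$$

$$G=SG_0S^\dagger,\qquad i\dot S=\sigma(h+M)S,\qquad S(0)=1.\tag{4}$$

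Here $S^{-1}=\sigma S^\dagger\sigma$. Taking $A=\hat N_B$ and $A=\hat N_I$ shows that both mean atom numbers are conserved. The energy is conserved because $\langle[W,H_2]\rangle=0$.

### The comoving frame

Let $\rho(0)=D(0)=D_0=e^{-\hat K/T}/Z$, where $\hat K=\frac12\mathbf b_0^\dagger K_0\mathbf b_0$ and $K_0>0$. Then $D(t)$ is thermal for the matrix $K=(S^\dagger)^{-1}K_0S^{-1}$, and $\sigma KG=GK\sigma$. The central object is the mismatch

$$Q=K-h-M.$$

Equation (4) gives $\frac d{dt}[S^\dagger(h+M)S]=S^\dagger\dot MS$. Therefore

$$S^\dagger QS=Q(0)-\int_0^tS^\dagger\dot MS\,ds,\qquad i\dot G=GQ\sigma-\sigma QG.\tag{5}$$

The large operator $h$ has dropped out of both identities.

Let $U_2$ be the propagator of $H_2(t)$ and put $Y=U_2e^{i\hat Kt}$. Then $Y^\dagger DY=D_0$, while $\tilde\rho=Y^\dagger\rho Y$ obeys

$$i\partial_t\tilde\rho=[\hat K+\tilde W,\tilde\rho],\qquad\tilde W=Y^\dagger WY.\tag{6}$$

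Moreover $Y^\dagger\mathbf bY=R\,\mathbf b_0$ with $R=Se^{i\sigma K_0t}$, and $\dot R=i\sigma QR$. Hence $\partial_t\tilde W=Y^\dagger W'Y$. Here $W'$ is obtained from (2) by replacing one factor, in all possible ways, according to

$$\Phi\to\dot\Phi,\qquad b\to b'=i(Q_{11}b+Q_{12}b^\dagger),\tag{7}$$

or their conjugates.

### A driven equilibrium state

**Lemma.** Write $A(s)=e^{i\hat Ks}Ae^{-i\hat Ks}$ and let $\varepsilon\le1$. Suppose that, for every $k$ and all real $s_i$,

$$|\mathrm{Tr}\,D_0A_1(s_1)\cdots A_k(s_k)|\le C_k(T\varepsilon)^k\tag{8}$$

whenever each $A_i$ is $\tilde W$ or $\partial_t\tilde W$ at a time in $[0,t]$. Then

$$\tfrac12\|\rho(t)-D(t)\|_1\le\|\rho(t)^{1/2}-D(t)^{1/2}\|_2\le C\big[(1+t)\varepsilon+tT\varepsilon^5\big].\tag{9}$$

*Proof.* The first inequality follows from $\rho-D=\rho^{1/2}(\rho^{1/2}-D^{1/2})+(\rho^{1/2}-D^{1/2})D^{1/2}$.

For the second, put $\Omega_0=D_0^{1/2}$ and

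$$\Omega_n=\Big(-\frac1T\Big)^n\int_{a_i\ge0,\ \sum a_i=1/2}D_0^{a_0}\tilde WD_0^{a_1}\cdots\tilde WD_0^{a_n}\,da_1\cdots da_n.$$

These are the formal Taylor coefficients in $z$ of $Z^{-1/2}e^{-(\hat K+z\tilde W)/2T}$. This series commutes with $\hat K+z\tilde W$, so

$$[\hat K,\Omega_n]+[\tilde W,\Omega_{n-1}]=0.\tag{10}$$

No convergence is needed. In the quasiparticle basis of $\hat K$, each matrix element of (10) involves finitely many states, so it is an identity for finite matrices.

To bound $\Omega_n$, consider

$$f(z_1,\dots,z_k)=\mathrm{Tr}\,A_1D_0^{z_1}\cdots A_kD_0^{z_k},\qquad \mathrm{Re}\,z_i\ge0,\quad\sum z_i=1.$$

This function is bounded, continuous and analytic in the interior, because the $A_i$ are polynomials and some $\mathrm{Re}\,z_i\ge1/k$. By the three-lines theorem, the supremum of $\ln|f|$ over the imaginary parts is convex in the real parts. It is therefore largest at a vertex of the simplex, where (8) applies. Thus $|f|\le C_k(T\varepsilon)^k$ everywhere.

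The squared Hilbert-Schmidt norm of the integrand of $\Omega_n$ is such an $f$, with $k=2n$. Consequently

$$\|\Omega_n\|_2+\|\dot\Omega_n\|_2\le C\varepsilon^n,\qquad\|[\tilde W,\Omega_4]\|_2\le CT\varepsilon^5.$$

By (10), $\Xi=\sum_{n=0}^4\Omega_n$ satisfies

$$i\dot\Xi-[\hat K+\tilde W,\Xi]=i\sum_{n=1}^4\dot\Omega_n-[\tilde W,\Omega_4].$$

The operator $\tilde\rho^{1/2}$ solves the homogeneous equation, whose flow preserves $\|\cdot\|_2$. Since $\|\Xi-\Omega_0\|_2\le C\varepsilon$ at both end times, Duhamel's formula gives (9). ∎

## III. Application to BEC-impurity mixture

We take $h_j=-\Delta/2m_j+V_j$ on $\mathbb R^3$, or on a domain with hard walls. The traps are locally bounded, satisfy $V_j\ge1$, and give a discrete spectrum.

The initial condensates are $\Phi(0)=\sqrt NPu_0$, where $u_0$ is fixed and $\|h^2u_0\|<\infty$. They may be far from equilibrium. The initial cloud has $K_0=h+A_0>0$, where $A_0$ is a fixed matrix on finitely many retained modes and may include pairing. We assume

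$$1\le T\le C_0N^{2/3},\qquad\mathrm{tr}\,(e^{h/T}-1)^{-1}\le C_0N.\tag{11}$$

This allows any fixed multiple of $T_c$, which scales as $N^{1/3}$ in a harmonic trap and as $N^{2/3}$ in a box. We treat two kinds of interaction.

**(a) Smooth interactions.** The $v_{jj'}$ are fixed Schwartz functions of any sign. The cutoff $E_c$ is arbitrary and may be infinite.

**(b) Contact interactions.** Here $v_{jj'}=\lambda_{jj'}\delta$, the traps are harmonic, and $T\ge N^{1/3}/C_0$. The cutoff is $E_c=\Lambda T$ with $1\le\Lambda\le N^{1/20}$. We assume that the Gross-Pitaevskii system

$$i\dot u_j=\Big(h_j+\sum_{j'}\lambda_{jj'}|u_{j'}|^2\Big)u_j,\qquad u(0)=u_0,$$

has a solution $u^{\rm GP}$ on $[0,t_*]$, continuous in the norm $\|hu\|$. This always holds for small $t_*$.

Case (b) with $\lambda_{II}=0$ is the model of Ref. [2] with an ultraviolet cutoff. Writing $g_B=\lambda_{BB}/N$ and $g_{IB}=\lambda_{IB}/N$, Eq. (3) becomes

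$$\begin{aligned}i\dot\Phi_B=P\big\{&[h_B+g_B(|\Phi_B|^2+2\tilde n_B)+g_{IB}(|\Phi_I|^2+\tilde n_I)]\Phi_B\\&+g_B\tilde m_B\bar\Phi_B+g_{IB}(\tilde n_{BI}\Phi_I+\tilde m_{BI}\bar\Phi_I)\big\},\\ i\dot\Phi_I=P\big\{&[h_I+g_{IB}(|\Phi_B|^2+\tilde n_B)]\Phi_I+g_{IB}(\tilde n_{BI}^*\Phi_B+\tilde m_{BI}\bar\Phi_B)\big\},\end{aligned}$$

where $\tilde n$ and $\tilde m$ are the values of $\gamma$ and $\alpha$ at coinciding positions. The equations of Ref. [2] for $\Phi_B$ and $\Phi_I$ follow on dropping $\tilde n_I$, $\tilde n_{BI}$ and $\tilde m_{BI}$. We keep these terms and evolve the full kernels by (4).

**Theorem 1.** Fix $t_*>0$. For large $N$ and $0\le t\le t_*$,

$$\|\rho(t)-D(t)\|_1\le C\varepsilon,\qquad\varepsilon=\begin{cases}\sqrt{T/N}&\text{in case (a)},\\ \Lambda^3\sqrt{T\ln T/N}&\text{in case (b)}.\end{cases}\tag{12}$$

Here and below, constants do not depend on $N$, $T$ or $E_c$.

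Thus the probability of any outcome of any measurement is given by TDHFB up to $C\varepsilon$. At $T\sim T_c$, case (a) gives $N^{-1/3}$ in a harmonic trap and $N^{-1/6}$ in a box. In case (b), $\varepsilon\to0$ over the whole range of $\Lambda$. The bound survives averaging over the two condensate phases.

The proof consists in verifying (8).

### Bounds on the TDHFB solution

Put $\theta=T$ in case (a) and $\theta=E_c$ in case (b), and define

$$\kappa=\frac{\theta^2}{h(h+\theta)}=\theta\int_0^\infty(1-e^{-\theta s})e^{-sh}\,ds.$$

By the Feynman-Kac formula, the kernel of $e^{-sh}$ lies between zero and $e^{-s}$ times the free heat kernel. With $r=|\mathbf r-\mathbf r'|$, this gives

$$0\le\kappa(x,y)\le C\theta\min\{\theta^{1/2},\,e^{-cr}/r\}.\tag{13}$$

For block operators define

$$\|A\|_*=\|hAh^{-1}\|+\|h^{-1}Ah\|+\|h[\sigma,A]\|_2+\|[\sigma,A]h\|_2,$$

omitting the last two terms in case (b). This norm is submultiplicative. It is unchanged by taking adjoints and by multiplying with $\sigma$ or $e^{i\sigma ht}$. By interpolation it dominates $\|h^sAh^{-s}\|$ for $|s|\le1$. The Dyson series for (4) therefore gives

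$$\|S^{\pm1}\|_*\le2\exp\int_0^t\|M\|_*\,ds.\tag{14}$$

Let $u=\Phi/\sqrt N$. We first show that on $[0,t_*]$

$$\|hu\|+\|\Sigma[\Gamma]\|_*+\|M\|_*+\|S\|_*\le C,\qquad\|\Sigma[\dot\Gamma]\|_*\le C\|Q\|_*.\tag{15}$$

*Case (a).* Since $\|\nabla f\|\le C\|h^{1/2}f\|$, we have $\|he^{i\mathbf k\cdot\mathbf r}h^{-1}\|\le C(1+k^2)$. Writing $v$ as a Fourier integral then yields

$$\|\Sigma[\Gamma]\|_*\le CN^{-1}(\|\Gamma\|_*+\|\gamma\|_1).\tag{16}$$

Number conservation gives $\|\Phi\|^2+\mathrm{tr}\,\gamma\le CN$. As long as $\|\Gamma\|_*\le N$, the potentials in (3) are bounded operators for the norm $\|h\,\cdot\,\|$. Gronwall's inequality bounds $\|hu\|$, and (16) and (14) bound $\|M\|_*$ and $\|S\|_*$. But $\|G_0\|_*\le CT$, so $\|\Gamma\|_*\le CT\ll N$. By continuity the condition persists up to $t_*$.

From (5), $\|\dot\Gamma\|_*\le CT\|Q\|_*$ and

$$i\dot\gamma=[\gamma,Q_{11}]+\alpha Q_{21}-Q_{12}\bar\alpha.$$

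Hence $\|\dot\gamma\|_1\le C(N+T)\|Q\|_*$, and (16) completes (15).

*Case (b).* For either species, $\|hf\|$ is equivalent to $\|f\|_{H^2}+\||\mathbf r|^2f\|$. Therefore $\|h(ff')\|\le C\|hf\|\|hf'\|$, and the condensate part of $M$ has norm at most $C\|hu\|^2$.

Since $G_0\le C\theta Ph^{-1}$ and $P\le\theta Ph^{-1}\le2\kappa$, any block operator $A$ on the retained modes satisfies

$$AG_0A^\dagger\le C\|A\|_*^2\,\kappa.\tag{17}$$

By (4), (5), (13) and the Schwarz inequality, the kernels of $\Gamma$ and $\dot\Gamma$ are bounded by $C\theta^{3/2}\|S\|_*^2$ and $C\theta^{3/2}\|S\|_*^2\|Q\|_*$, respectively. On the retained modes $1\le h\le\theta$, so $\|A\|_*\le2\theta\|A\|$. It follows that

$$\|\Sigma[\Gamma]\|_*\le C\frac{\theta^{5/2}}N\|S\|_*^2,\qquad\|\Sigma[\dot\Gamma]\|_*\le C\frac{\theta^{5/2}}N\|S\|_*^2\|Q\|_*,$$

where $\theta^{5/2}/N\le CN^{-1/24}$.

Let $d=\|h(u-Pu^{\rm GP})\|$. As long as $d\le1$ and $\|\Sigma[\Gamma]\|_*\le1$, Eq. (14) bounds $\|S\|_*$, so in fact $\|\Sigma[\Gamma]\|_*\le CN^{-1/24}$. Equation (3) then gives

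$$d(t)\le C\int_0^t\big[d+\|h(1-P)u^{\rm GP}\|+N^{-1/24}\big]ds.$$

Thus $d\to0$ uniformly as $N\to\infty$. Both conditions persist up to $t_*$, which proves (15).

*The mismatch.* In both cases (15) implies $\|\dot M\|_*\le C(\|h\dot u\|+\|Q\|_*)$. Differentiating (3) and using (5), we obtain

$$\|h\dot u\|+\|Q\|_*\le C+C\int_0^t(\|h\dot u\|+\|Q\|_*)\,ds.$$

The initial values are bounded because $\|h^2u_0\|<\infty$ and $Q(0)=A_0-M(0)$. Hence

$$\|h\dot u\|+\|Q\|_*+\|\dot M\|_*\le C.\tag{18}$$

*Covariances.* In the state $D(t)$, the fields $b$ and $b'$ have the statistics of $(A\mathbf b_0)_1$ in $D_0$, with $A=S$ and $A=i\sigma QS$. Both satisfy $\|A\|_*\le C$. In case (b), Eq. (17) shows that their covariances, in either operator order, are at most $C\kappa$.

In case (a) their normal densities obey

$$\gamma_A\le2A_{11}\gamma_0A_{11}^\dagger+2A_{12}(1+\bar\gamma_0)A_{12}^\dagger.$$

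For $s=\frac12$ and $s=1$, the Bose distribution gives $h^s\gamma_0h^s\le CT^{2s}$. Since $\|h^sA_{11}h^{-s}\|$ and $\|hA_{12}\|_2$ are bounded, $\gamma_A$ satisfies the same two bounds. Together they say $\|(Th+h^2)^{1/2}\gamma_A^{1/2}\|\le CT$. Therefore

$$\gamma_A\le C\kappa,\qquad\mathrm{tr}\,\gamma_A\le CN.\tag{19}$$

### Size of the residual interaction

In the Araki-Woods representation [14], the Hilbert-Schmidt operators form a Fock space with vacuum $\Omega=D^{1/2}$. A centered linear field $c$ acts as $a^\dagger(c\Omega)+a(c^\dagger\Omega)$, and Wick order becomes normal order. In the comoving frame, the evolution by $\hat K$ is unitary and preserves the number of excitations. Thus (8) follows if $W$ and $W'$ have norm at most $C_kT\varepsilon$ on vectors with at most $4k$ excitations.

On such vectors a normal-ordered monomial is bounded by $C_k$ times the norm of its kernel, viewed as an operator from the annihilated to the created variables. That norm is at most the Hilbert-Schmidt norm of the kernel.

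We call the creation and annihilation parts of a field its *legs*. A leg is a linear map $L$ from functions of $x$ to one-excitation vectors. Up to complex conjugation, $L^\dagger L$ is the covariance $\langle c^\dagger c\rangle$ or $\langle cc^\dagger\rangle$. We also have $\|\Phi\|^2+\|\dot\Phi\|^2\le CN$.

*Case (b).* Every leg satisfies $L^\dagger L\le C\kappa$. By (13) and the Schur test, the cubic kernels have squared Hilbert-Schmidt norm at most

$$\frac{C\theta^3}N\int\min\{\theta^{1/2},e^{-cr}/r\}^3\,d^3r\le\frac{C\theta^3\ln\theta}N.$$

In a harmonic trap $\mathrm{tr}\,\kappa^2\le C\theta^3$. The quartic kernels therefore contribute at most

$$CN^{-2}\sup_{x,y}\kappa(x,y)^2\,\mathrm{tr}\,\kappa^2\le C\theta^6/N^2.$$

Both bounds are at most $C(T\varepsilon)^2$, because (11) gives $T^3\le CN$.

*Case (a).* Let $\eta$ be the sum of the normal densities of $b$ and $b'$ and their complex conjugates. By (19), $\eta\le C\kappa\le CT$ and $\mathrm{tr}\,\eta\le CN$.

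Call a leg *smooth* if $L^\dagger L\le C\eta$. The creation legs of $b,b'$ and the annihilation legs of $b^\dagger,b'^\dagger$ are smooth. The other legs satisfy $L^\dagger L\le C(1+\eta)$, because the commutators of the fields are bounded. We split each of these into a bounded leg and a smooth leg:

$$L=L(1+\eta^{1/2})^{-1}+L(1+\eta^{1/2})^{-1}\eta^{1/2}.$$

Every single leg has norm at most $CT^{1/2}$. A pair $b^\dagger(y)b(y)$, with or without a prime and integrated against $w(y)$, produces two kinds of terms.

1. Both legs are bounded. Then one is created and one is annihilated, and the kernel $LwL'^\dagger$ has norm at most $C\sup|w|$. This remains true when $w(y)$ is an operator on the other legs.

2. At least one leg is smooth. The squared Hilbert-Schmidt norm is then at most

$$C\,\mathrm{tr}[\bar w(1+\eta)w\eta]\le C\min\Big\{T^2\!\int|w|^2,\ \ T\!\int|w(y)|^2\eta(y,y)\,dy\Big\}.\tag{20}$$

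The first bound in (20) uses $\kappa(y,y)\le CT^{3/2}$ and $\int\kappa(x,y)^2dy\le CT^2$. The second uses $1+\eta\le CT$. Both are bounds on maps between Hilbert spaces, so they multiply under tensor products.

For a cubic term, the squared norm is at most $CT/N$ if its pair is of the first kind. If the pair is of the second kind, it is at most

$$CN^{-2}\,T\cdot T^2\iint v(x,y)^2\big(|\Phi(x)|^2+|\dot\Phi(x)|^2\big)\le CT^3/N.$$

For a quartic term, the squared norm is at most $CT^2/N^2$ if either pair is of the first kind. Otherwise we use one bound of (20) on each pair and obtain

$$CN^{-2}\,T\cdot T^2\iint v(x,y)^2\,\eta(x,x)\le CT^3/N.$$

Since $T^3/N=(T\varepsilon)^2$, condition (8) holds in this case too.

In both cases $T\varepsilon^4\le C$, so (9) proves (12) for finite $E_c$.

To remove the cutoff in case (a), fix $N$ and $T$. The initial states converge in trace norm, and the propagators converge strongly in each particle-number sector because $v$ is bounded. In Duhamel form, the TDHFB equations are locally Lipschitz in the norm $\|\Phi\|+\|\gamma\|_1+\|\alpha\|_2$. Number conservation bounds this norm, so the truncated solutions converge on $[0,t_*]$. The trace distance is lower semicontinuous under convergence of characteristic functions, and (12) passes to the limit. ∎

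The estimate (9) also controls unbounded observables. Since $\langle\hat N^2\rangle\le CN^2$ in both states, the Schwarz inequality shows that their one-body density matrices differ by at most $CN\varepsilon$ in trace norm. In case (a) this is $C\sqrt{NT}$.

### Sudden change of the trap

Theorem 1 uses the fact that the cloud is prepared in the trap in which it evolves. A weaker rate holds without this assumption.

**Theorem 2.** In case (a), let $\alpha_0=0$ and $\gamma_0=P(e^{h^0/T}-1)^{-1}P$. Suppose that $h^0$ satisfies (11), that $\|hf\|\le C_0\|h^0f\|$ for all $f$ in its domain, and that $\|h^0u_0\|<\infty$. Then, for large $N$ and $t\le t_*$,

$$\|\rho(t)-D(t)\|_1\le C\sqrt{T^{5/2}/N}.$$

For harmonic traps this is $O(N^{-1/12})$, uniformly as the final frequencies tend to zero.

*Proof.* The hypothesis gives $\|h\gamma_0\|\le CT$ and $h^s\gamma_0h^s\le CT^{2s}$ for $s=\frac12,1$. Hence the bound on $\|S\|_*$ in (15) and the bound (19) for $b$ remain valid. Their constants do not depend on the final trap.

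Duhamel's formula gives

$$\|\rho^{1/2}-D^{1/2}\|_2\le\int_0^t\|[W,\Omega]\|_2\,ds.$$

The vectors $W\Omega$ and $\Omega W$ are symmetrized tensor products of the one-excitation vectors $c\Omega$ and $\Omega c$, respectively. We telescope their difference.

Each leg $[c,\Omega]$ is bounded. Indeed, for an initial mode of occupation $n$ its norm is $\sqrt{1+n}-\sqrt n\le1$, distinct modes give orthogonal vectors, and $S$ is bounded. For a pair we use

$$b^\dagger\Omega\otimes b\Omega-\Omega b^\dagger\otimes\Omega b=[b^\dagger,\Omega]\otimes b\Omega+\Omega b^\dagger\otimes[b,\Omega].$$

Each term has one bounded and one smooth leg. Against a weight $w$, its squared norm is at most $C\int|w|^2\gamma(y,y)\,dy\le CT^{3/2}\int|w|^2$.

The remaining factors are estimated as before. The cubic part contributes at most $C(T^2+T\cdot T^{3/2})/N$ to $\|[W,\Omega]\|_2^2$, and the quartic part at most $CT^2\,\mathrm{tr}\,\gamma/N^2$. ∎

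## IV. Optimality and host-impurity correlations

### No Gaussian theory has a better rate

Consider case (a) without cutoff, in a hard-wall box, with $A_0=0$. Let $v_{BB}$ be arbitrary and $v_{II}=0$, and let $v_{IB}$ equal a constant $\lambda\ne0$ at all separations within the box. Take each component of $u_0$ to be the normalized ground mode of its species.

**Theorem 3.** In this model, for each $t>0$ there is $c>0$ such that

$$\|\rho(t)-D'\|_1\ge c\sqrt{T/N}$$

for all large $N$, all $T$ obeying (11), and every Gaussian state $D'$.

*Proof.* The coupling is $\lambda\hat N_B\hat N_I/N$, and $\hat N_B$ is conserved. The annihilation operator $a_I$ of the impurity ground mode therefore evolves as

$$a_I(t)=e^{-i\vartheta}e^{-i\varepsilon\xi}a_I,\qquad\xi=\lambda t\,\frac{\hat N_B-\langle\hat N_B\rangle}{\sqrt{NT}},$$

where $\vartheta$ is a number. With $n_p$ the thermal occupations of the host modes,

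$$\ln\langle e^{z\hat N_B}\rangle=\frac{N(e^z-1)}{1-n_0(e^z-1)}-\sum_p\ln[1-n_p(e^z-1)].$$

The $k$th cumulant of $\hat N_B$ is $O(NT^{k-1})$, and the second is at least $N(2n_0+1)\ge cNT$. Hence $\xi$ is asymptotically Gaussian, with bounded moments and a variance $s^2$ bounded away from zero.

For real $p,q$, let $\chi(p,q)$ be the expectation of $e^{iX}$, where $X=T^{-1/2}[(p-iq)e^{i\vartheta}a_I+\text{h.c.}]$. Define

$$J=\mathrm{Im}\big[\chi(1,1)\,\chi(1,-1)\,\overline{\chi(1,0)}^{\,2}\big].$$

In a Gaussian state the phase of $\chi$ is linear in $(p,q)$, so $J=0$. Between two states, $J$ changes by at most four times their trace distance.

In the exact state, with $n_I\le T$ the thermal occupation of $a_I$,

$$\chi(p,q)=e^{-(n_I+1/2)(p^2+q^2)/T}\Big\langle\exp\Big[\frac{2i}\varepsilon(p\cos\varepsilon\xi-q\sin\varepsilon\xi)\Big]\Big\rangle.$$

The last average equals $e^{2ip/\varepsilon}\langle e^{-2iq\xi}(1-ip\varepsilon\xi^2)\rangle+O(\varepsilon^2)$. Put $f=\langle e^{-2i\xi}\rangle$ and $f_2=\langle\xi^2e^{-2i\xi}\rangle$. Then

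$$e^{6(n_I+1/2)/T}J=2\varepsilon\big[s^2|f|^2-\mathrm{Re}(f_2\bar f)\big]+O(\varepsilon^2)=\varepsilon\big[8s^4e^{-4s^2}+o(1)\big].$$

Thus $J\ge c\varepsilon$. ∎

### Uncorrelated theories fail

Neglecting impurity fluctuations, as in Ref. [2], makes the trial operator a product of a host state and an impurity state. The same is true of any Gaussian theory without interspecies normal and anomalous correlations.

**Theorem 4.** In the setting of Theorem 1, let $A_0=0$ and let $E_c$ be large or infinite. Suppose that $v_{IB}(\mathbf r-\mathbf r')u_{0B}(\mathbf r)u_{0I}(\mathbf r')$ does not vanish identically. Then there are $c,t_0>0$ such that every product state satisfies

$$\|\rho(t)-\rho_B\otimes\rho_I\|_1\ge ct-C\varepsilon,\qquad0\le t\le t_0.$$

*Proof.* By hypothesis, there are a fixed host mode $p$ and a fixed impurity mode $q$ with $|M_{12}(0)_{pq}|\ge c$. Equation (4) gives

$$|\dot\alpha_{pq}(0)|=|M_{12}(0)_{pq}|(1+n_p+n_q)\ge cT.$$

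By (5), (15) and (18), $\|G\|+\|\dot G\|\le CT$ and $\|\dot M\|\le C$. Differentiating (4) once more gives $|\ddot\alpha_{pq}|\le CT$. Hence $|\alpha_{pq}(t)|\ge cTt$ for small $t$.

Choose centered quadratures $X$ of mode $p$ and $X'$ of mode $q$, each divided by $\sqrt T$, with phases such that $\langle XX'\rangle\ge ct$ in $D(t)$. Their variances are bounded. The Gaussian formula then gives

$$\big|\langle e^{i(X+X')}\rangle-\langle e^{iX}\rangle\langle e^{iX'}\rangle\big|\ge ct.$$

This quantity vanishes in a product state, and it changes by at most three times the trace distance. Theorem 1 transfers the bound from $D(t)$ to $\rho(t)$. ∎

## V. Conclusion and outlook

We have shown that the complete TDHFB equations determine the entire many-body state of a BEC-impurity mixture as $N\to\infty$, up to temperatures of order $T_c$. For smooth interactions the error is $O(\sqrt{T/N})$, and no Gaussian theory has a better rate over this class. The approximation also holds for contact interactions with a cutoff in a harmonic trap. For smooth interactions it survives a sudden change of harmonic trap, at a slower rate. Host-impurity correlations are necessary: without them the state is wrong at order one.

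The results concern fixed time intervals, with constants that grow quickly with $t_*$, so they do not describe thermalization. The initial states are Gaussian states or their phase averages, rather than interacting Gibbs states. We do not claim that the rates in case (b) or in Theorem 2 are optimal.

It would be interesting to remove the cutoff for contact interactions, which requires adding short-range two-body correlations to the trial state. The operators $\Omega_n$ may also provide a controlled starting point for the post-Gaussian theory with triplet correlations proposed in Ref. [2].

## References

[1] F. Grusdt, N. Mostaan, E. Demler and L. A. Peña Ardila, arXiv:2410.09413.

[2] A. Boudjemâa, *Self-consistent theory of Bose-Einstein condensate with impurity at finite temperature*, arXiv:1401.7308.

[3] R. Balian and M. Vénéroni, Phys. Rev. Lett. **47**, 1353 (1981).

[4] A. Boudjemâa, arXiv:1803.08724.

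[5] M. J. Edmonds, K. L. Lee and N. P. Proukakis, arXiv:1409.1725.

[6] V. Bach, S. Breteaux, T. Chen, J. Fröhlich and I. M. Sigal, arXiv:1602.05171.

[7] K. Hepp, Commun. Math. Phys. **35**, 265 (1974); M. Grillakis, M. Machedon and D. Margetis, Commun. Math. Phys. **294**, 273 (2010); M. Lewin, P. T. Nam and B. Schlein, Amer. J. Math. **137**, 1613 (2015); N. Benedikter, C. Boccato and U. Morellini, arXiv:2611.23493.

[8] T. Chen and M. Hott, arXiv:2401.06298.

[9] M. Caporaletti, A. Deuchert and B. Schlein, *Dynamics of mean-field bosons at positive temperature*, arXiv:2203.17204.

[10] A. Deuchert, P. T. Nam and M. Napiórkowski, arXiv:2501.19396.

[11] P. T. Nam, R. Zhu and X. Zhu, arXiv:2608.26477.

[12] H. Araki, Publ. RIMS Kyoto Univ. **9**, 165 (1973); J. Dereziński, V. Jakšić and C.-A. Pillet, Rev. Math. Phys. **15**, 447 (2003).

[13] W. K. Abou Salem and J. Fröhlich, arXiv:math-ph/0601045; V. Jakšić, C.-A. Pillet and C. Tauber, arXiv:2204.02177. For a related bound in closed systems, see N. Il'in, A. Aristova and O. Lychkovskiy, arXiv:2002.02947.

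[14] H. Araki and E. J. Woods, J. Math. Phys. **4**, 637 (1963).
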